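\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathfrak L}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Minimal partitions of generic domains]{Uniqueness and triple junctions for spectral minimal partitions of generic planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local structure of all spectral minimal partitions of a generic smooth simply connected planar domain. For every $k$, the minimal $k$-partition is unique, its interior singular points are triple junctions, and its energy is a simple eigenvalue of the Aharonov-Bohm operator with poles at the junctions. As a consequence, the poles form an isolated critical point of that eigenvalue, with an explicit cubic expansion, and their number is $2k-o(k)$ minus twice the number of holes in the cells. The proof combines a perturbed minimization argument in the space of domains with a linearization which remains valid when poles collide or are created.
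\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the Aharonov-Bohm operators which describe spectral minimal partitions. For $a=(a_1,a_2)\in\R^2$, let
\[
A_a(x)=\frac12\bigg(\frac{-(x_2-a_2)}{|x-a|^2},\frac{x_1-a_1}{|x-a|^2}\bigg)
\]
be the vector potential with pole $a$ and circulation $1/2$. Given a bounded simply connected domain $\Omega\subset\R^2$ of class $C^\infty$ and a finite set $X\subset\Omega$, we denote by $\lambda_1^X\leq\lambda_2^X\leq\cdots$ the Dirichlet eigenvalues of $(i\nabla+\sum_{a\in X}A_a)^2$.

A \emph{$k$-partition} of $\Omega$ is a family of disjoint subdomains $D_1,\dots,D_k$, called cells. It is \emph{minimal} if it attains
\[
\LL_k(\Omega)=\inf_{D_1,\dots,D_k}\ \max_{1\leq i\leq k}\lambda_1(D_i),
\]
where $\lambda_1$ is the first eigenvalue of the Dirichlet Laplacian. We assume $k\geq2$, and we identify partitions which differ by a relabeling or by sets of zero capacity. The two subjects are linked by the following result of Helffer, Hoffmann-Ostenhof and Terracini, which builds on \cite{CTV}.

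\begin{Theorem}[\cite{HHT,HHO}]\label{t:known}
Minimal $k$-partitions exist. Each has a representative whose interface $\Gamma=\overline{\Omega\setminus\bigcup_iD_i}$ is a finite union of smooth arcs and closed curves, each separating two different cells. The arcs end on $\partial\Omega$ or at interior points where at least three of them meet. If $X$ is the set of interior points where an odd number of arcs meet, then $\LL_k(\Omega)=\lambda_k^X$ and the cells are the nodal domains of a real eigenfunction associated with $\lambda_k^X$.
\end{Theorem}

The meaning of ``real'' is recalled in \S\ref{sec:two}. Theorem \ref{t:known} is the main motivation for the study of eigenvalues as functions of the poles in \cite{NT,BNNNT,lena,AF,AF2}. In particular, Abatangelo and Felli \cite{AF,AF2} found the leading term of the variation of an eigenvalue with one moving pole. Their formula requires the eigenvalue to be simple, and depends on the number of nodal lines at the pole. To apply such results to a minimal partition one has to know whether $\lambda_k^X$ is simple and how many cells meet at each junction. It is equally natural to ask whether the partition is unique.

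None of these questions has a good answer in all domains. The minimal $3$-partitions of the disk are the partitions into three equal sectors \cite{S}. They form a continuum, and the corresponding eigenvalue is double. The minimal $4$-partitions of the disk have a quadruple junction \cite{HHT}. Thus, in contrast with length minimizing networks, minimality does not force Plateau's law.

We show that these phenomena are exceptional. Let $\D$ be the unit disk and let $\mathcal A$ be the Fr\'echet space of functions in $C^\infty(\overline\D,\C)$ which are holomorphic in $\D$. The set
\[
\F=\{f\in\mathcal A:\ f\text{ is injective on }\overline\D,\ f'\neq0\text{ on }\overline\D\}
\]
is open in $\mathcal A$. By the Kellogg-Warschawski theorem, the sets $f(\D)$ with $f\in\F$ are exactly the bounded simply connected domains of class $C^\infty$. Our main result is the following.

\begin{Theorem}\label{t:main}
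For every $k\geq2$, the set of $f\in\F$ such that $\Omega=f(\D)$ has the following three properties is open and dense in $\F$.
\begin{enumerate}[\rm (P1)]
\item The minimal $k$-partition of $\Omega$ is unique.
\item The associated Aharonov-Bohm eigenvalue $\lambda_k^X=\LL_k(\Omega)$ is simple.
\item Exactly three arcs of $\Gamma$ meet at each interior junction, and exactly one arc ends at each point of $\Gamma\cap\partial\Omega$.
\end{enumerate}
In particular, for $f$ in a dense $G_\delta$ subset of $\F$, these properties hold for all $k$ simultaneously.
\end{Theorem}

\begin{remark}
By the expansions in \S\ref{sec:local}, (P3) means that the arcs meet each other at angles $2\pi/3$ and meet $\partial\Omega$ orthogonally. Domains with positive boundary curvature form an open class, so the theorem also applies to generic convex domains.
\end{remark}

Theorem \ref{t:main} is the counterpart for minimal partitions of the genericity theorems of Micheletti \cite{M} and Uhlenbeck \cite{U} for eigenfunctions. For $k=2$, minimal partitions are the nodal partitions of second eigenfunctions, and the question belongs to that linear theory. For $k\geq3$ we know of no earlier result giving any of (P1)--(P3) for generic domains.

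It follows that the simplicity assumption of \cite{AF} generically holds at the optimal poles, and that the order of vanishing there is $3/2$. The behavior of the eigenvalue near the optimal configuration can then be described completely.

\begin{Theorem}\label{t:cubic}
Assume {\rm (P2)} and {\rm (P3)}, with $X=\{a_1,\dots,a_n\}\neq\emptyset$. Let $u$ be the real $L^2$-normalized eigenfunction, and let $\Re\big(c_j(z-a_j)^{3/2}\big)$, $c_j\neq0$, be its leading term at $a_j$. Then, as $h\to0$ in $\C^n$,
\[
\lambda_k^{X+h}=\LL_k(\Omega)+\frac{3\pi}8\sum_{j=1}^n\Re\big(c_j^2h_j^3\big)+O(|h|^4).
\]
Moreover $h=0$ is an isolated critical point of $h\mapsto\lambda_k^{X+h}$.
\end{Theorem}

For one pole this expansion is due to \cite{AF,AF2}, with the constant in a different form.

Our last result concerns the number $n_k$ of poles of a minimal $k$-partition. Euler's formula gives $n_k\leq2k$, and Helffer \cite{H} proved that $\liminf n_k/k>0$. The hexagonal conjecture suggests that $n_k/k\to2$; see \cite{BNH,H}. Let $H_k$ be the total number of holes of the cells, that is, the number of connected components of $\Gamma\cup\partial\Omega$ minus one.

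\begin{Theorem}\label{t:count}
If $\Omega$ satisfies {\rm (P3)} for all $k$, hence for generic $\Omega$, then
\[
n_k=2k-2H_k-o(k)\quad\text{as }k\to\infty.
\]
\end{Theorem}

We do not prove that $n_k/k\to2$. Theorem \ref{t:count} shows that, for generic domains, this is equivalent to $H_k=o(k)$. The equality $H_2=0$ is Payne's nodal line conjecture for simply connected domains, recently settled in \cite{Payne}. We leave the corresponding question for larger $k$ open.

The usual transversality arguments do not apply directly to Theorem \ref{t:main}, because the operator depends on the unknown partition. Under a small change of the domain a multiple junction may split, and then the number of poles and the functional space change. We proceed in three steps. First, by a perturbed minimization in the spirit of \cite{BP}, we find a dense set of domains at which $\LL_k$ is touched from below by a paraboloid. Comparison with a second order upper bound gives (P1) and (P2) there. Next we linearize the problem at such a domain. Here we use that the distance between two maps into a tree is a subsolution, as for the harmonic maps of \cite{GS}; this controls the difference of two minimizers without any information on their poles. Finally, we show that a multiple junction can persist only if the linearized solution vanishes there to an unusually high order. A singular dual solution, used much as the Green function is used in \cite{U}, provides a deformation for which this fails.

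\medskip
Section \ref{sec:prel} fixes the setting, and section \ref{sec:poho} contains the identity which relates interior and boundary information. In section \ref{sec:conv} we study converging sequences of minimal partitions. The density of (P1) and (P2) is proved in section \ref{sec:upper}, and the linearization is carried out in section \ref{sec:limit}. Section \ref{sec:split} completes the proof of Theorem \ref{t:main}. Theorems \ref{t:cubic} and \ref{t:count} are proved in sections \ref{sec:cubic} and \ref{sec:count}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item[-] We identify $\R^2$ with $\C$, and vector fields with complex functions.
\item[-] $B_r(p)$ is the disk of center $p$ and radius $r$; $\nu$ is the outer unit normal.
\item[-] $\|\cdot\|_s$ is the norm of $L^s(\D)$.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Two-valued functions}\label{sec:two}
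Let $\theta_a$ be a polar angle around $a$. Multiplication by $\exp(-\frac i2\sum_{a\in X}\theta_a)$ transforms the Aharonov-Bohm operator into $-\Delta$ acting on two-valued functions which change sign around each point of $X$. It is enough to consider real functions of this kind, which we call \emph{$X$-odd}. The product of two $X$-odd functions is single-valued.

The form domain $H^{1,X}_0$ is the completion, in the Dirichlet norm, of the smooth $X$-odd functions with compact support in $\Omega\setminus X$. Since points have zero capacity, those vanishing near any given finite set are dense in it.

We need the following complement to Theorem \ref{t:known}.

\begin{Proposition}[{\cite[Theorems 3.4 and 4.14]{HHT}}]\label{p:relax}
$\LL_k(\Omega)$ is the minimum of $\max_i\int|\nabla w_i|^2/\int w_i^2$ over all nonnegative $w_1,\dots,w_k\in H^1_0(\Omega)\setminus\{0\}$ with $w_iw_j=0$ for $i\neq j$. Every minimizer consists of first eigenfunctions of the cells of a minimal partition, all with eigenvalue $\LL_k(\Omega)$.
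\end{Proposition}

\subsection{Reduction to the disk}
Until the end of section \ref{sec:split}, $k$ is fixed and everything is pulled back to $\D$ by $f\in\F$. We write
\[
\rho=|f'|^2,\qquad\lambda=\LL(f)=\LL_k(f(\D)).
\]
The Rayleigh quotient becomes $\int|\nabla w|^2/\int\rho w^2$. Hence, with obvious notation,
\begin{equation}\label{eq:lip}
\min(\tilde\rho/\rho)\leq\LL(f)/\LL(\tilde f)\leq\max(\tilde\rho/\rho).
\end{equation}
For $g\in\mathcal A$, the weight associated with $f+tg$ is
\[
\rho_t=\rho+t\dot\rho_g+t^2|g'|^2,\qquad\dot\rho_g=2\Re(\overline{f'}g').
\]

Given a minimal partition, let $u\in H^{1,X}_0$ be the eigenfunction of Theorem \ref{t:known}, so that
\begin{equation}\label{eq:u}
-\Delta u=\lambda\rho u,\qquad\int_\D\rho u^2=1.
\end{equation}
We set $u_i=|u|\mathbf 1_{D_i}$ and call $U=(u_1,\dots,u_k)$ a \emph{state} of $f$. Along an arc between $D_i$ and $D_j$ we have $|\nabla u_i|=|\nabla u_j|>0$. Since any two cells are joined by a chain of cells with common arcs, the labeled partition determines the state. The functions $\hat u_i=u_i-\sum_{j\neq i}u_j$ satisfy
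\begin{equation}\label{eq:super}
-\Delta\hat u_i\geq\lambda\rho\hat u_i\quad\text{in }\D.
\end{equation}
Indeed, $\hat u_i$ is a branch of $u$ near the arcs of $\partial D_i$, it equals $-|u|$ near the other arcs, and the junctions have zero capacity.

We denote by $Q$ the bilinear form on $H^{1,X}_0$ given by
\[
Q(\phi,\psi)=\int_\D(\nabla\phi\cdot\nabla\psi-\lambda\rho\phi\psi),\qquad Q(\phi)=Q(\phi,\phi).
\]

\subsection{Local asymptotics of eigenfunctions}\label{sec:local}
The \emph{singular set} of a state is the finite set
\[
S=\{p\in\overline\D:\ u(p)=0,\ \nabla u(p)=0\}.
\]
It consists of the interior junctions and of the points of $\Gamma\cap\partial\D$. Let $m(p)$ be the number of arc ends at $p\in S$, and let $r=|z-p|$. If $p\in\D$, then $u(p+\zeta^2)$ is a smooth solution of an elliptic equation in $\zeta$, and
\begin{equation}\label{eq:exp}
u=\Re\big(c(z-p)^\gamma\big)+O(r^{\gamma+1/2}),\qquad c\neq0,
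\end{equation}
with $\gamma=\gamma(p)=m(p)/2$; see \cite{HW}. If $p\in\partial\D$, then $u$ is smooth up to the boundary. By odd reflection, \eqref{eq:exp} holds with $\gamma(p)=m(p)+1$, and the leading term vanishes on the tangent line. These expansions may be differentiated.

We define the \emph{excess} by
\[
e(p)=\begin{cases}m(p)-3,&p\in S\cap\D,\\ m(p)-1,&p\in S\cap\partial\D,\end{cases}
\qquad e(U)=\sum_{p\in S}e(p).
\]
Thus $e(p)\geq0$, and (P3) means $e(U)=0$. We also set $\sigma(p)=0$ if $p\in\D\setminus X$, $\sigma(p)=1/2$ if $p\in X$, and $\sigma(p)=1$ if $p\in\partial\D$. This is the lowest order of vanishing which a solution in $H^{1,X}_0$ can have at $p$. In all three cases
\begin{equation}\label{eq:gap}
e(p)>0\quad\text{if and only if}\quad\gamma(p)\geq\sigma(p)+2.
\end{equation}

\section{Pohozaev type identities}\label{sec:poho}

Let $u$ be as in \eqref{eq:u}, let $w$ be another $X$-odd solution of $-\Delta w=\lambda\rho w$, and let $Y$ be a smooth vector field. The single-valued field
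\begin{equation}\label{eq:J}
J=(Y\cdot\nabla u)\nabla w+(Y\cdot\nabla w)\nabla u-(\nabla u\cdot\nabla w-\lambda\rho uw)Y
\end{equation}
satisfies
\begin{equation}\label{eq:divJ}
\dv J=\nabla u\cdot\big(DY+DY^T-(\dv Y)I\big)\nabla w+\lambda\dv(\rho Y)uw.
\end{equation}
The first term on the right vanishes if $Y$ is holomorphic.

\begin{Lemma}\label{l:poho}
Let $w$ be a smooth $X$-odd solution of $-\Delta w=\lambda\rho w$ in $\overline\D\setminus S$ which vanishes on $\partial\D\setminus S$. Assume that $w=O(r^{3/2-\gamma(p)})$ near each $p\in S$; this holds if $w$ is bounded. Then, for every $g\in\mathcal A$,
\begin{equation}\label{eq:poho}
\lambda\int_\D\dot\rho_g\,uw=\int_{\partial\D}\Re\big(\bar zg/f'\big)\,\partial_\nu u\,\partial_\nu w\,ds.
\end{equation}
\end{Lemma}
\begin{proof}
Take $Y=g/f'$. Then $\dv(\rho Y)=2\Re\partial_z(\overline{f'}g)=\dot\rho_g$, and $J\cdot\nu=(Y\cdot\nu)\partial_\nu u\,\partial_\nu w$ on $\partial\D$. Scaled elliptic estimates give $|\nabla w|=O(r^{1/2-\gamma})$ near $p\in S$, so that $|J|=O(r^{-1/2})$. We integrate \eqref{eq:divJ} over $\D\setminus\bigcup_{p\in S}B_\eps(p)$ and let $\eps\to0$.
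\end{proof}

\begin{Corollary}\label{c:uc}\quad
\begin{enumerate}[\rm (i)]
\item If $w$ is as in Lemma \ref{l:poho} and $\int\dot\rho_g\,uw=0$ for all polynomials $g(z)$, then $w\equiv0$.
\item If the eigenfunctions $u,v$ of two states of $f$ satisfy $\int\dot\rho_g\,u^2=\int\dot\rho_g\,v^2$ for all polynomials $g(z)$, then the two partitions coincide.
\end{enumerate}
\end{Corollary}
\begin{proof}
Polynomials are dense in $\mathcal A$, so the functions $\Re(\bar zg/f')$ are dense in $C(\partial\D,\R)$. Fix a small arc of $\partial\D$ on which $\partial_\nu u\neq0$.

In case (i), by \eqref{eq:poho}, $w$ has zero Cauchy data on this arc. Hence $w\equiv0$ by unique continuation in the connected set $\D\setminus S$.

In case (ii) we get $|\partial_\nu u|=|\partial_\nu v|$. Suitable branches of $u$ and $v$ have the same Cauchy data on the arc, and therefore coincide near it. Since $u^2$ and $v^2$ are real analytic outside a finite set, $u^2=v^2$ in $\D$.
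\end{proof}

\section{Convergence of minimal partitions}\label{sec:conv}

For two states $U,V$ we consider the function $d(U,V)=\sum_i|u_i-v_i|$ on $\overline\D$.

\begin{Lemma}\label{l:dist}
Let $f,\tilde f$ belong to a compact subset of $\F$, and let $U,V$ be states of $f,\tilde f$. Then
\[
\|d(U,V)\|_\infty\leq C\big(\|d(U,V)\|_2+\|\rho-\tilde\rho\|_\infty\big),
\]
where $C$ depends only on $k$ and on the compact set.
\end{Lemma}
\begin{proof}
The Green operator $\mathcal G$ of $\D$ is bounded from $L^2(\D)$ to $C(\overline\D)$. Since $u_i\leq\mathcal G(\lambda\rho u_i)$, states are uniformly bounded.

Let $d=d(U,V)$ and $d(x)>0$. Suppose that $u_i(x)>v_i(x)$ for some $i$. Then $x\in D_i$, and $d=u_i-\hat v_i$ near $x$. By \eqref{eq:super},
\[
-\Delta d\leq\lambda\rho u_i-\tilde\lambda\tilde\rho\hat v_i=\lambda\rho d+(\lambda\rho-\tilde\lambda\tilde\rho)\hat v_i\quad\text{near }x.
\]
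Otherwise $v_i(x)>u_i(x)$ for some $i$. Then $d=v_i-\hat u_i$ near $x$, and the same bound holds with $v_i$ in place of $\hat v_i$. In view of \eqref{eq:lip},
\[
-\Delta d\leq F:=\lambda\rho d+C\|\rho-\tilde\rho\|_\infty\quad\text{in }\{d>0\}.
\]
The function $d$ is continuous and vanishes on the boundary of this set. Hence $d\leq\mathcal GF$ by the maximum principle.
\end{proof}

To locate the singular points we use, as in \cite{HHT}, the Hopf differential $q=(\partial_zu)^2$. It is single-valued, and it is Lipschitz continuous on $\overline\D$ by \eqref{eq:exp}.

\begin{Lemma}\label{l:comp}
Let $f_n\to f$ in $\F$ and let $U_n$ be a state of $f_n$. Along a subsequence, $U_n$ converges uniformly and in $H^1_0$ to a state $U$ of $f$, and $q_n\to q$ uniformly on $\overline\D$.
\end{Lemma}
\begin{proof}
By \eqref{eq:lip}, $\lambda_n\to\lambda$. Write $u_{n,i}=c_{n,i}w_{n,i}$ with $c_{n,i}>0$ and $\int\rho_nw_{n,i}^2=1$. Along a subsequence, $c_{n,i}\to c_i$ with $\sum c_i^2=1$, and $w_{n,i}\to w_i$ weakly in $H^1_0$ and strongly in $L^2$. The $w_i$ form a minimizer in Proposition \ref{p:relax}. So they are the first eigenfunctions of the cells $D_i$ of a minimal partition, and $\int|\nabla w_i|^2=\lambda$. In particular the convergence is strong in $H^1_0$.

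The inequalities \eqref{eq:super} pass to the limit. Near an arc between $D_i$ and $D_j$, those with indices $i$ and $j$ show that $c_iw_i-c_jw_j$ solves the equation in \eqref{eq:u}. Hence $c_i|\nabla w_i|=c_j|\nabla w_j|$ on the arc. It follows that all $c_i$ are positive and that $U=(c_iw_i)_i$ is the state of this partition. Uniform convergence follows from Lemma \ref{l:dist}.

Now $q_n=\sum_i(\partial_zu_{n,i})^2\to q$ in $L^1$. Moreover $\partial_{\bar z}q_n=-\frac12\lambda_n\rho_nu_n\partial_zu_n$, so that
\begin{equation}\label{eq:hopf}
|\partial_{\bar z}q_n|\leq C|q_n|^{1/2}.
\end{equation}
On $\partial\D$ the function $z^2q_n=\frac14(\partial_\nu u_n)^2$ is real. Therefore $z^{-4}\overline{q_n(1/\bar z)}$ extends $q_n$ continuously to $B_2(0)$, preserving \eqref{eq:hopf} and the $L^1$ bound. Thus $\partial_{\bar z}q_n$ is bounded in $L^2$, and $q_n$ is bounded in $H^1_{\rm loc}(B_2(0))$. A second use of \eqref{eq:hopf} gives a bound in $W^{1,4}_{\rm loc}(B_2(0))$, hence uniform convergence on $\overline\D$.
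\end{proof}

In the situation of Lemma \ref{l:comp}, the singular sets $S_n=\{u_n^2=q_n=0\}$ eventually lie in any given neighborhood of $S$. Hence, near a point of $\overline\D\setminus S$, $u_n$ has two smooth branches for large $n$. By elliptic estimates, and since $|u_n|\to|u|$, one of them converges in $C^\infty$ to a given branch of $u$. Matching the branches in this way, \emph{we regard $u_n$ as an $X$-odd function on compact subsets of $\overline\D\setminus S$}, where it converges smoothly to $u$.

Near a regular point of $\Gamma$ where $u=u_i-u_j$, the zero set of $u_n$ is a single arc, so that $u_n=u_{n,i}-u_{n,j}$. Near the other points of $\overline\D\setminus S$ only one component is present. Consequently, if $V_n\to U$ is a second such sequence, then for large $n$
\begin{equation}\label{eq:match}
|u_n-v_n|=d(U_n,V_n)\quad\text{on any given compact subset of }\overline\D\setminus S.
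\end{equation}

We fix $r_0>0$ so small that the closed disks $\overline{B_{r_0}(p)}$, $p\in S$, are disjoint and are contained in $\D$ if $p\in\D$. We also require that $\partial B_{r_0}(p)$ meets $\Gamma$ transversally at exactly $m(p)$ points, and that
\begin{equation}\label{eq:small}
\lambda_1(B_{r_0}(p))>2\lambda\max\rho.
\end{equation}

\begin{Lemma}\label{l:forest}
In the situation of Lemma \ref{l:comp}, $e(U_n)\leq e(U)$ for large $n$. If equality holds, then each $B_{r_0}(p)$, $p\in S$, contains exactly one point $p_n$ of $S_n$. It has the same number of arcs as $p$, and it lies on $\partial\D$ if and only if $p$ does.
\end{Lemma}
\begin{proof}
Fix $p\in S$ and let $B=B_{r_0}(p)$. For large $n$, $\Gamma_n$ meets $\partial B$ transversally at $m(p)$ points. Consider the graph $\Gamma_n\cap\overline B$. If $p\in\partial\D$, add to it the arc $\partial\D\cap\overline B$, collapsed to a single vertex. A cycle of this graph would enclose a cell of $U_n$ inside $B$, which contradicts \eqref{eq:small}.

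So the graph is a forest. If it has $c\geq1$ components, then $\sum(\deg-2)=-2c$, the sum being over all vertices. The points on $\partial B$ contribute $-m(p)$. In both the interior and the boundary case this identity reads
\[
\sum_{x\in S_n\cap B}(e(x)+1)=e(p)+1-2(c-1).
\]
With $N=\#(S_n\cap B)$ we obtain
\[
\sum_{x\in S_n\cap B}e(x)=e(p)-\big[2(c-1)+N-1\big].
\]
If $c\geq2$, the bracket is positive. If $c=1$, the first identity gives $N\geq1$. So the bracket is nonnegative and vanishes only if $c=N=1$. In that case, if $p\in\partial\D$, the collapsed vertex is not isolated, so the unique singular point lies on $\partial\D$. Summing over $p$ concludes the proof.
\end{proof}

\section{Upper bound for the minimal energy and nondegeneracy}\label{sec:upper}

\subsection{The Rayleigh quotient}
Fix a state $U$ of $f$ and $g\in\mathcal A$, and set
\[
\dot\lambda=-\lambda\int_\D\dot\rho_g\,u^2,\qquad b=\lambda\dot\rho_g+\dot\lambda\rho,
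\]
so that $\int bu^2=0$. For $\phi\in H^{1,X}_0$ define $\Phi(\phi)\in\R^k$ by $\Phi_i(\phi)=Q(\phi,u\mathbf 1_{D_i})$. Then $\sum_i\Phi_i=0$.

Let $\mathcal C$ be the space of smooth $X$-odd functions with compact support in $\D\setminus S$. For $\phi\in\mathcal C$ we have $\Phi_i(\phi)=\int_{\partial D_i}\phi\,\partial_\nu u\,ds$. A bump function across an arc between $D_i$ and $D_j$ is thus mapped to a nonzero multiple of $\mathbf e_i-\mathbf e_j$. Hence there is a subspace $\mathcal C_0\subset\mathcal C$ which $\Phi$ maps isomorphically onto $\{x\in\R^k:\sum x_i=0\}$.

We call $\phi$ \emph{balanced} if $\Phi_i(\phi)=\int_{D_i}bu^2$ for all $i$. Balanced functions exist. Correcting approximations by elements of $\mathcal C_0$, we see that the balanced elements of $\mathcal C$ are dense among the balanced elements of $H^{1,X}_0$.

\begin{Lemma}\label{l:upper}
If $\phi\in\mathcal C$ is balanced, then, as $t\to0$,
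\[
\LL(f+tg)\leq\lambda+t\dot\lambda+t^2\bigg(Q(\phi)-2\int_\D bu\phi-\int_\D\big(\dot\lambda\dot\rho_g+\lambda|g'|^2\big)u^2\bigg)+o(t^2).
\]
\end{Lemma}
\begin{proof}
For small $t\in\R$ and $\chi\in\mathcal C_0$ let $v=u+t\phi+\chi$. The perturbation is supported where $|u|+|\nabla u|>0$. So $v$ has $k$ nodal domains $D_i(t,\chi)$, which are smooth deformations of the $D_i$. The functions
\[
E_i(t,\chi,\mu)=\int_{D_i(t,\chi)}\big(|\nabla v|^2-\mu\rho_tv^2\big)=\int_{D_i(t,\chi)}v\,(-\Delta v-\mu\rho_tv)
\]
are smooth near $(0,0,\lambda)$ and vanish at that point. By the second expression and the balance condition, their linear part there is
\[
\Phi_i(\chi)-(\mu-\lambda-t\dot\lambda)\int_{D_i}\rho u^2.
\]
As a map of $(\chi,\mu)$ into $\R^k$, this is invertible. The Implicit Function Theorem gives smooth functions $\chi(t)=O(t^2)$ and $\mu(t)=\lambda+t\dot\lambda+t^2\mu_2+o(t^2)$ such that all $E_i$ vanish.

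The $k$ functions $|v|\mathbf 1_{D_i(t,\chi(t))}$ then have Rayleigh quotient $\mu(t)$, whence $\LL(f+tg)\leq\mu(t)$. The identity $\sum_iE_i=0$ reads
\[
Q\big(t\phi+\chi(t)\big)=\int_\D\big(\mu(t)\rho_t-\lambda\rho\big)v^2.
\]
Comparing the coefficients of $t^2$ shows that $\mu_2$ is the quantity in the statement.
\end{proof}

\subsection{Uniqueness and simplicity}

\begin{Proposition}\label{p:dense}
The set of $f\in\F$ satisfying {\rm (P1)} and {\rm (P2)} is dense.
\end{Proposition}
\begin{proof}
Let $\mathcal H$ be the Hilbert space of power series $g=\sum g_jz^j$ with $\|g\|_{\mathcal H}^2=\sum4^j|g_j|^2<\infty$. Weakly convergent sequences in $\mathcal H$ converge in $\mathcal A$.

Let $\mathcal O\subset\F$ be open and $f_0\in\mathcal O$. Choose $\delta>0$ such that $f_0+g\in\mathcal O$ whenever $\|g\|_{\mathcal H}\leq\delta$, and choose $M>\LL(f_0)/\delta^2$. The functional $\LL(f_0+g)+M\|g\|^2_{\mathcal H}$ is weakly lower semicontinuous on this ball. It attains its minimum at some $g_*$, which is an interior point by the choice of $M$. Put $f=f_0+g_*\in\mathcal O$. For every polynomial $g$ and all small real $t$,
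\begin{equation}\label{eq:lower}
\LL(f+tg)\geq\LL(f)+t\ell(g)-Mt^2\|g\|_{\mathcal H}^2,\qquad\ell(g)=-2M\Re\langle g_*,g\rangle_{\mathcal H}.
\end{equation}

Let $U$ be any state of $f$. Comparing the first order terms in \eqref{eq:lower} and in Lemma \ref{l:upper}, for both signs of $t$, we find $-\lambda\int\dot\rho_g\,u^2=\ell(g)$. The right hand side does not depend on $U$, so Corollary \ref{c:uc}(ii) gives (P1).

Comparing the second order terms, we find that $Q(\phi)-2\int bu\phi$ is bounded below on the balanced elements of $\mathcal C$. By density, the same holds in $H^{1,X}_0$. Let $\psi\in H^{1,X}_0$ solve $-\Delta\psi=\lambda\rho\psi$, with $\int\rho u\psi=0$. Since $Q(\psi,\cdot)=0$, replacing $\phi$ with $\phi+s\psi$ changes neither $\Phi(\phi)$ nor $Q(\phi)$. As $s\in\R$ is arbitrary,
\[
0=\int_\D bu\psi=\lambda\int_\D\dot\rho_g\,u\psi.
\]
This holds for every polynomial $g$, and $\psi$ is bounded. Hence $\psi\equiv0$ by Corollary \ref{c:uc}(i), which proves (P2).
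\end{proof}

\section{Limit profile}\label{sec:limit}

Throughout this section $f$ satisfies (P1) and (P2), and $U$ is its state. We first show that minimizers respond linearly to a change of the domain, whatever happens to their junctions.

\begin{Proposition}\label{p:lin}
Let $g\in\mathcal A$, $\tilde f_n\to f$, and $f_n=\tilde f_n+t_ng$ with $0\leq t_n\to0$. Let $U_n,V_n$ be states of $f_n,\tilde f_n$, both converging to $U$.
\begin{enumerate}[\rm (i)]
\item If $t_n=0$ for all $n$, then $U_n=V_n$ for large $n$.
\item If $t_n>0$ for all $n$, then a subsequence of $(u_n-v_n)/t_n$ converges in $C^\infty_{\rm loc}(\overline\D\setminus S)$ to some $\psi\in H^{1,X}_0$. For some $\mu\in\R$, this limit weakly solves
\begin{equation}\label{eq:lin}
-\Delta\psi-\lambda\rho\psi=(\lambda\dot\rho_g+\mu\rho)u.
\end{equation}
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $d_n=d(U_n,V_n)$ and $\delta_n=t_n+\|d_n\|_2$. Consider any subsequence along which $\delta_n>0$. By \eqref{eq:lip} we may assume that $t_n/\delta_n\to\alpha$ and $(\lambda_n-\tilde\lambda_n)/\delta_n\to\mu_0$. Lemma \ref{l:dist} gives
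\begin{equation}\label{eq:bdd}
d_n\leq C\delta_n\quad\text{on all of }\D.
\end{equation}
On compact subsets of $\overline\D\setminus S$, the functions $\psi_n=(u_n-v_n)/\delta_n$ are bounded by $C$ in view of \eqref{eq:match}. They vanish on $\partial\D$ and solve
\[
-\Delta\psi_n-\lambda_n\rho_n\psi_n=\frac{\lambda_n\rho_n-\tilde\lambda_n\tilde\rho_n}{\delta_n}\,v_n.
\]
A subsequence converges in $C^\infty_{\rm loc}(\overline\D\setminus S)$ to a bounded $X$-odd solution $\psi_0$ of
\begin{equation}\label{eq:lin0}
-\Delta\psi_0-\lambda\rho\psi_0=(\alpha\lambda\dot\rho_g+\mu_0\rho)u.
\end{equation}

Take cut-off functions $0\leq\eta_j\leq1$ vanishing near $S$, with $\eta_j\to1$ a.e.\ and $\|\nabla\eta_j\|_2\to0$. Testing \eqref{eq:lin0} with $\eta_j^2\psi_0$, and using that $\psi_0$ is bounded, we see that $\eta_j\psi_0$ is bounded in $H^{1,X}_0$. Hence $\psi_0\in H^{1,X}_0$, and it is a weak solution because $\mathcal C$ is dense.

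By \eqref{eq:bdd} we also have $|u_n^2-v_n^2|\leq C\delta_n$ on $\D$. Dominated convergence, applied to the definition of $\delta_n$ and to the identity $\int\rho_nu_n^2=\int\tilde\rho_nv_n^2$, yields
\[
\alpha+\|\psi_0\|_2=1,\qquad\alpha\int_\D\dot\rho_g\,u^2+2\int_\D\rho u\psi_0=0.
\]
Suppose $\alpha=0$. Testing \eqref{eq:lin0} with $u$ gives $\mu_0=0$. Then $\psi_0$ is a nonzero eigenfunction orthogonal to $u$, contrary to (P2). Hence $\alpha>0$. This proves (i), and it proves (ii) with $\psi=\psi_0/\alpha$.
\end{proof}

Next we show that a deformation of the boundary can excite the lowest mode at any multiple junction.

\begin{Proposition}\label{p:dual}
Let $p\in S$ with $e(p)>0$. There is a polynomial $g$ such that, whatever $\mu\in\R$, no weak solution $\psi\in H^{1,X}_0$ of \eqref{eq:lin} satisfies $\psi=O(r^{\sigma(p)+1})$ as $r=|z-p|\to0$.
\end{Proposition}
\begin{proof}
Let $\sigma=\sigma(p)$. According as $\sigma=0$, $1/2$ or $1$, let $G_0$ be the harmonic function
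\[
\log|z-p|,\qquad\Re(z-p)^{-1/2},\qquad\frac{1-|z|^2}{|z-p|^2}.
\]
Let $\eta\in C_c^\infty(B_{r_0}(p))$ be equal to $1$ near $p$. After a choice of sign, $\eta G_0$ is an $X$-odd function vanishing on $\partial\D\setminus\{p\}$. The function $F=(\Delta+\lambda\rho)(\eta G_0)$, computed away from $p$, belongs to $L^{3/2}$.

Suppose that $\psi\in H^{1,X}_0$ solves $-\Delta\psi-\lambda\rho\psi=\beta u$, with $\beta\in C^\infty(\overline\D)$, and that $\psi=O(r^{\sigma+1})$. Then $|\nabla\psi|=O(r^\sigma)$. In Green's formula for $\psi$ and $\eta G_0$ on $\D\setminus B_\eps(p)$, the boundary terms are $O(\eps|\log\eps|)$. Therefore
\begin{equation}\label{eq:green}
\int_\D F\psi=-\int_\D\beta u\,\eta G_0.
\end{equation}
By \eqref{eq:gap} this applies to $\psi=u$ and $\beta=0$, and gives $\int Fu=0$.

By (P2) and the Fredholm alternative, there is $w\in H^{1,X}_0$ with $-\Delta w-\lambda\rho w=F$. It is bounded, because $-\Delta|w|\leq\lambda\rho|w|+|F|\in L^{3/2}$. Put $G=\eta G_0+w$. Adding a multiple of $u$ to $w$, we may assume that $\int\rho uG=0$.

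The function $G$ solves $-\Delta G=\lambda\rho G$ in $\overline\D\setminus S$ and is unbounded. Near $p$ it is $O(r^{-\sigma-1/2})$, so by \eqref{eq:gap} it satisfies the assumptions of Lemma \ref{l:poho}. Corollary \ref{c:uc}(i) provides a polynomial $g$ with $\int\dot\rho_g\,uG\neq0$.

Finally, for $\psi$ and $\beta$ as in \eqref{eq:green}, we also have $\int F\psi=Q(w,\psi)=\int\beta uw$. Hence $\int\beta uG=0$. For $\beta=\lambda\dot\rho_g+\mu\rho$ this contradicts the choice of $g$.
\end{proof}

\section{Splitting of multiple junctions}\label{sec:split}

\begin{Proposition}\label{p:split}
Let $f$ satisfy {\rm (P1)} and {\rm (P2)}, and assume that its state $U$ has $e(U)>0$. Then there is a polynomial $g$ such that, for all small $t>0$, every state of $f+tg$ has excess strictly smaller than $e(U)$.
\end{Proposition}
\begin{proof}
Choose $p\in S$ with $e(p)>0$, let $\gamma=\gamma(p)$, and take $g$ from Proposition \ref{p:dual}. Suppose that there are $t_n\downarrow0$ and states $U_n$ of $f+t_ng$ with $e(U_n)\geq e(U)$. We pass to subsequences freely.

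By Lemma \ref{l:comp} and (P1), $U_n\to U$ after relabeling. By Proposition \ref{p:lin}(ii) with $V_n=U$, the quotients $(u_n-u)/t_n$ converge to a solution $\psi$ of \eqref{eq:lin}. By Lemma \ref{l:forest}, $U_n$ has exactly one singular point $p_n$ in $B_{r_0}(p)$. It is of the same kind as $p$, so $u_n$ vanishes there to order $\gamma$. Moreover $p_n\to p$.

Let $T_n$ be the translation sending $p$ to $p_n$ if $p\in\D$, and the rotation of $\D$ sending $p$ to $p_n$ if $p\in\partial\D$. In $B=B_{r_0/2}(p)\cap\D$ the functions $u_n\circ T_n$ and $u$ have the same branching. We match their branches near $\partial B_{r_0/2}(p)$ as in section \ref{sec:conv}, and define on all of $B$
\[
w_n=\frac{u_n\circ T_n-u}{\eps_n},\qquad\eps_n=t_n+|p_n-p|.
\]
Smoothly away from $p$, we have
\[
w_n\to w=\alpha\psi+Y\cdot\nabla u,\qquad\alpha\geq0,\quad\alpha+|Y(p)|=1.
\]
Here $Y$ is a constant field if $p\in\D$, and a real multiple of $iz$ if $p\in\partial\D$.

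Furthermore
\[
-\Delta w_n-\lambda_n(\rho_n\circ T_n)w_n=\beta_nu\quad\text{in }B,
\]
where $\beta_n=(\lambda_n\rho_n\circ T_n-\lambda\rho)/\eps_n$ is bounded in $C^\infty$. The functions $w_n$ are uniformly bounded on $\partial B$. By \eqref{eq:small} and the maximum principle applied to $|w_n|$, they are uniformly bounded in $B$.

By elliptic estimates the convergence is therefore smooth near $p$ as well. This is meant in the variable $\zeta=(z-p)^{1/2}$ if $p\in X$, and up to the boundary if $p\in\partial\D$. Each $w_n$ vanishes to order at least $\gamma$ at $p$. Passing to the limit in the Taylor coefficients, we obtain
\[
\alpha\psi+Y\cdot\nabla u=O(r^\gamma).
\]
If $Y\neq0$, then by \eqref{eq:exp} the function $Y\cdot\nabla u$ has the nonzero leading term $\Re(\gamma c\,Y(p)(z-p)^{\gamma-1})$. Hence $\alpha\neq0$ and $\psi=O(r^{\gamma-1})$. Since $\gamma-1\geq\sigma(p)+1$ by \eqref{eq:gap}, this contradicts the choice of $g$.
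\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Density.} Let $\bar e(f)$ be the supremum of $e(U)$ over the states of $f$. By Lemmas \ref{l:comp} and \ref{l:forest}, $\bar e$ is finite and upper semicontinuous, with values in the nonnegative integers.

Let $\mathcal O\subset\F$ be open and nonempty, and let $e_0=\min_{\mathcal O}\bar e$. The set $\{f\in\mathcal O:\bar e(f)=e_0\}$ is open and nonempty. By Proposition \ref{p:dense} it contains some $f$ satisfying (P1) and (P2). If $e_0$ were positive, Proposition \ref{p:split} would give points of $\mathcal O$ with $\bar e<e_0$. Hence $e_0=0$, and $f$ satisfies (P3) too.

\emph{Openness.} Let $f$ satisfy (P1)--(P3), with state $U$, and let $f_n\to f$. By Lemma \ref{l:comp}, any sequence of states of $f_n$ converges to $U$ after relabeling. For large $n$, Proposition \ref{p:lin}(i) gives (P1) for $f_n$, and Lemma \ref{l:forest} gives (P3).

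The equality case of that lemma also shows that the sets of poles $X_n$ converge to $X$ and have the same cardinality. So $X_n=\Theta_n(X)$ for diffeomorphisms $\Theta_n$ of $\overline\D$ which tend to the identity in $C^1$. Pulling back by $\Theta_n$ and using the minimax characterization, we see that each eigenvalue of the operator associated with $(f_n,X_n)$ converges to the corresponding one for $(f,X)$. Hence (P2) holds for large $n$.

The last assertion follows from Baire's theorem.
\end{proof}

\section{Sharp asymptotics near the optimal poles}\label{sec:cubic}

\begin{proof}[Proof of Theorem \ref{t:cubic}]
We work in $\Omega$, where \eqref{eq:J} and \eqref{eq:divJ} hold with $\rho=1$. Choose $\eta_j\in C_c^\infty(\Omega)$ with disjoint supports and $\eta_j=1$ near $a_j$. Let $Y_h=\sum_jh_j\eta_j$. Pulling back by $I+Y_h$ turns the problem with poles $X+h$ into one on the fixed space $H^{1,X}_0$, with coefficients analytic in $h$. By (P2), the eigenvalue $\lambda(h)=\lambda_k^{X+h}$ and the pulled back normalized eigenfunction $v_h$ are analytic near $h=0$, with $v_0=u$.

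Near $a_j$ we have $-\Delta v_h=\lambda(h)v_h$. Separation of variables gives
\[
v_h=\Re\big(\beta_j(h)(z-a_j)^{1/2}\big)+O(|z-a_j|^{3/2}),\qquad\beta_j(0)=0.
\]
The coefficient $\beta_j$ is smooth in $h$, since it can be read off from a Fourier coefficient of $v_h$ on a fixed small circle.

Let $u_h$ be the eigenfunction with poles $X+h$, and let $J$ be as in \eqref{eq:J}, with $u=w=u_h$ and $Y=Y_\xi$. The first variation of the Rayleigh quotient is $d\lambda(h)[\xi]=-\int\dv J$, with $\dv J$ computed away from the poles. By the Divergence Theorem, this is the limit of the total flux of $J$ out of small disks around the poles. In a coordinate $z=re^{i\theta}$ centered at the $j$-th pole,
\[
J\cdot e^{i\theta}=4\Re\big((\partial_zu_h)^2\xi_je^{i\theta}\big)+O(r),\qquad(\partial_zu_h)^2=\frac{\beta_j(h)^2}{16z}+O(1).
\]
Therefore
\begin{equation}\label{eq:grad}
d\lambda(h)[\xi]=\frac\pi2\sum_j\Re\big(\beta_j(h)^2\xi_j\big).
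\end{equation}
In particular $d\lambda(0)=0$.

Let $\dot v$ be the derivative of $v_{th}$ at $t=0$. Away from $X$, the function $u\circ(I+tY_h)$ solves the pulled back equation with eigenvalue $\lambda(0)$. Differentiating in $t$, we see that $Y_h\cdot\nabla u$ solves the same linear equation as $\dot v$ in $\Omega\setminus X$. It belongs to $H^{1,X}_0$, because $u$ vanishes to order $3/2$ at the poles. By (P2), $\dot v-Y_h\cdot\nabla u$ is a multiple of $u$. Comparing the terms of order $1/2$ at $a_j$ gives $\beta_j(h)=\frac32c_jh_j+O(|h|^2)$. Thus \eqref{eq:grad} becomes
\[
d\lambda(h)[\xi]=\frac{9\pi}8\sum_j\Re\big(c_j^2h_j^2\xi_j\big)+O(|h|^3|\xi|).
\]
Since all $c_j$ are nonzero, $|d\lambda(h)|\geq c|h|^2$ near $0$ for some $c>0$. Integration from $0$ to $h$ gives the expansion.
\end{proof}

\section{The number of poles}\label{sec:count}

In this section $\Omega$ is any bounded simply connected domain of class $C^\infty$. For each $k$ we choose a minimal partition, with normalized eigenfunction $u$ and eigenvalue $\lambda=\LL_k(\Omega)$. The Faber-Krahn inequality and a comparison with small squares give $ck\leq\lambda\leq Ck$. Constants are now independent of $k$.

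We begin with a lower bound obtained from an Almgren-type argument.

\begin{Lemma}\label{l:doubling}
For every disk $B\subset\Omega$ there is $C>0$ such that $\sup_B|u|\geq e^{-C\sqrt\lambda}$ for all $k$.
\end{Lemma}
\begin{proof}
Pull back by some $f\in\F$ mapping $0$ to the center of $B$, and fix $t_0<0$ with $f(\overline{B_{e^{t_0}}(0)})\subset B$. Write $z=e^{t+i\theta}$ and $h(t)=\int_0^{2\pi}u^2\,d\theta$. Since $u^2\in C^2$,
\[
h''=2\int_0^{2\pi}\big(u_t^2+u_\theta^2-\lambda e^{2t}\rho u^2\big)\,d\theta.
\]
Integrating \eqref{eq:divJ} with $Y=z$ and $w=u$ gives
\[
\int_0^{2\pi}\big(u_t^2-u_\theta^2+\lambda e^{2t}\rho u^2\big)\,d\theta=\lambda\int_{|z|<e^t}\dv(\rho z)u^2.
\]
Since $(h')^2\leq4h\int u_t^2\,d\theta$, wherever $h>0$ we obtain
\begin{equation}\label{eq:logh}
(\log h)''(t)\geq-\frac{C_0\lambda}{h(t)}\int_{-\infty}^th(s)e^{2s}\,ds.
\end{equation}

Let $\omega(t)=t^2-t$ on $[t_0-1,0]$, extended as a constant to the left, and let $\tau=2\sqrt{C_0\lambda}$. Suppose that $he^{\tau\omega}$ has a global maximum at some $t_*\in(t_0,0)$. Since $\omega'\leq-1$ on $(t_0-1,0)$, we have $h(s)\leq h(t_*)e^{-\tau\min\{t_*-s,1\}}$ for $s\leq t_*$. So at $t_*$ the integral in \eqref{eq:logh} is at most $2h(t_*)/\tau$. Hence
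\[
(\log h+\tau\omega)''(t_*)\geq2\tau-2C_0\lambda/\tau>0,
\]
which is absurd.

As $h(0)=0$, it follows that $\sup_{t\leq t_0}h\geq e^{-\tau\omega(t_0-1)}\sup h$. The normalization of $u$ bounds $\sup h$ from below, and the lemma follows.
\end{proof}

\begin{Proposition}\label{p:boundary}
The number $b_k$ of points of $\Gamma\cap\partial\Omega$ is $o(k)$.
\end{Proposition}
\begin{proof}
Following an idea of Dong \cite{Dong}, we consider in $\Omega$ the function
\[
P=\lambda u^2+|\nabla u|^2=|\Psi|^2,\qquad\Psi=(\sqrt\lambda u,\nabla u).
\]
Away from $S$,
\[
\Delta\log P=-2\lambda+\frac{2|\nabla\Psi|^2}P-\frac{|\nabla P|^2}{P^2}.
\]
Let $\pm s$, with $s\geq0$, be the eigenvalues of the trace-free part of $D^2u$. Then $|\nabla\Psi|^2\geq\lambda|\nabla u|^2+2s^2$, while
\[
|\nabla P|\leq2s|\nabla u|+\lambda|u||\nabla u|\leq P^{1/2}\big(4s^2+\lambda|\nabla u|^2\big)^{1/2}.
\]
Hence $\Delta\log P\geq-2\lambda$. Setting $W_k=\lambda^{-1}\log P$, we find that $W_k+|z|^2/2$ is subharmonic in $\Omega$.

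Since $\int P=2\lambda$, the positive part of $W_k$ tends to $0$ in $L^1$. By Lemma \ref{l:doubling}, $\liminf_k\sup_BW_k\geq0$ for every disk $B$. We apply the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Theorem 4.1.9]{Hor}. Every subsequence has a further subsequence converging in $L^1_{\rm loc}(\Omega)$ to an upper semicontinuous function $W\leq0$, with $\max_{\overline B}W\geq0$ for all closed disks $\overline B\subset\Omega$. The set $\{W=0\}$ is then closed and dense. Thus $W_k\to0$ in $L^1_{\rm loc}(\Omega)$.

Let $\varphi\geq0$ be smooth and equal to $1$ near $\partial\Omega$. Apply Green's formula to $\varphi$ and $\log P$ in $\Omega\setminus\bigcup_{p\in S}B_\eps(p)$. On $\partial\Omega\setminus S$ we have $\partial_\nu\log P=-2\kappa$, where $\kappa$ is the curvature. By \eqref{eq:exp}, the flux of $\nabla\log P$ out of $B_\eps(p)$ has a positive limit for every $p\in S$, and this limit is at least $2\pi$ if $p\in\partial\Omega$. Letting $\eps\to0$, we obtain
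\[
2\pi b_k\leq\lambda\int_\Omega W_k\Delta\varphi+2\lambda\int_\Omega\varphi-4\pi.
\]
Hence $\limsup_kb_k/\lambda\leq\pi^{-1}\int\varphi$, and the right hand side can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
By (P3), the planar graph $\Gamma\cup\partial\Omega$ has $n_k+b_k$ vertices, all of degree three. It has $H_k+1$ components, including closed curves without vertices, and $k$ bounded faces. Euler's formula gives
\[
k=\tfrac12(n_k+b_k)+H_k+1.
\]
The conclusion follows from Proposition \ref{p:boundary}.
\end{proof}

\end{document}
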